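\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\title{Exact Solutions of the Euler-Lagrange Equations for the Regularized Fermionic Projector of the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\ \hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
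\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
For arbitrary masses and any number of generations, we construct smooth homogeneous regularizations of the Dirac sea in Minkowski space which solve the Euler-Lagrange equations of the causal action exactly. They converge to the Dirac sea as distributions and locally uniformly away from the light cone, and their causal structure converges to that of Minkowski space. We also construct exact solutions which are state stable on compact sets exhausting momentum space and which converge to the Dirac sea. This proves a conjecture of Finster, Frankl and Langer with minimizers replaced by solutions of their Euler-Lagrange equations and inequalities. The method is to add high-energy states whose resonances exert prescribed forces on the states of low energy.
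\end{abstract}

{\small\tableofcontents}

\section{Introduction}
In the principle of the fermionic projector~\cite{PFP}, and in the theory of causal fermion systems which grew out of it~\cite{CL}, the physical equations are the Euler-Lagrange (EL) equations of the causal action. The connection to physics in Minkowski space is made by perturbing the vacuum, which is taken to be a sum of Dirac seas. The action of a Dirac sea diverges on the light cone. The sea must therefore be regularized, and the regularized sea is regarded as the physical object. The theory thus rests on the hypothesis that {\em some regularization of the Dirac sea solves the EL equations}.

The evidence for this hypothesis has been asymptotic. Finster~\cite{F} constructed regularizations for which the expressions entering the EL equations converge when the regularization is removed. The resulting limiting equations and the associated notion of state stability were studied by Finster and Hoch~\cite{FH}. The continuum limit analysis~\cite{CL, FF} treats the equations to leading orders in the regularization length. None of these works solves the equations at a positive regularization length. The existence of such a vacuum is an assumption in the derivation of the field equations~\cite[Assumption~3.3.1]{CL} and in the recent derivation of the Einstein equations~\cite{FK}.

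Another approach is to minimize the action among homogeneous fermionic projectors whose momenta lie in a compact set~$\hat K$~\cite{F2, L, FFL}. Finster, Frankl and Langer~\cite{FFL} derived the EL equations of this problem, which include an inequality at all momenta in~$\hat K$. They conjectured that the minimizers go over to the Dirac sea in a suitable limit~$\hat K \nearrow \R^4$, and left this as an open problem.

The goal of the present paper is to construct exact solutions. We show that every Dirac sea configuration has smooth homogeneous regularizations of finite action which satisfy the EL equations without error terms and which reproduce the causal structure of Minkowski space in the limit (Theorem~\ref{thm1}). We also show that it is a limit of solutions of all the conditions of~\cite{FFL}, including the inequality, on compact sets exhausting momentum space (Theorem~\ref{thm2}). To our knowledge, no exact homogeneous solution approximating the Dirac sea was known before. The masses, the weights and the number of generations are arbitrary, so the EL equations alone do not constrain them. We do {\em not} show that our solutions are minimizers, and the conjecture of~\cite{FFL} for minimizers is not settled here (see Remark~\ref{remscope}).

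The construction has three ingredients. A large number of high-energy plane waves forms a background which is distributed in space-time like a Gaussian random variable. This smooths out the kink of the Lagrangian (Section~\ref{secgauss}). Resonances among these waves exert prescribed forces on the low-energy states and give exact periodic solutions (Sections~\ref{secres} and~\ref{secper}). Multiplication by a suitable scalar function makes these solutions decay at infinity (Sections~\ref{secenv}--\ref{secstable}). In each step we explain the idea before giving the details.

Additional high-energy states and a sparse occupation of the mass shells are both mentioned as possibilities in~\cite[Section~12 and Appendix~A]{F}. The idea of generating a low-frequency force by high-frequency waves comes from convex integration and from control theory for fluids~\cite{DLS, AS}.

\section{Preliminaries, Statement of the Main Results}
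\subsection{The Homogeneous Causal Action}
We follow the conventions of~\cite{F}. Products of four-vectors such as~$k\xi$ are Minkowski products of signature~$(+,-,-,-)$, whereas~$|k|$ and~$|\xi|$ are Euclidean norms in a fixed reference frame. Adjoints and definiteness of $4\times 4$-matrices refer to the indefinite inner product~$\overline{\psi}\phi$ on spinors. A {\em homogeneous fermionic projector} is a kernel
\[ P(x,y) = P(\xi) = \int e^{ik\xi}\, d\hat P(k)\:,\qquad \xi = y-x\:, \]
where~$\hat P$ is a measure with values in the negative semi-definite matrices. As in~\cite{F2, FFL}, no idempotence is imposed. The main example is the {\em Dirac sea configuration}
\beq \label{sea}
d\hat P(k) = \sum_\beta \rho_\beta\, (\slashed{k}+m_\beta)\, \delta(k^2-m_\beta^2)\, \Theta(-k^0)\, \frac{d^4k}{(2\pi)^4}
\eeq
with finitely many masses~$m_\beta>0$ and weights~$\rho_\beta>0$.

If~$P$ is continuous, we let~$\lambda_1,\ldots,\lambda_4$ be the eigenvalues of the closed chain~$A=P(\xi)P(\xi)^*$. The points~$x$ and~$y$ are {\em spacelike separated} if all~$|\lambda_i|$ coincide. They are {\em timelike separated} if the~$\lambda_i$ are real and the~$|\lambda_i|$ do not all coincide. The Lagrangian and the action are
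\[ \Lag = \frac{1}{8}\sum_{i,j=1}^4 \big(|\lambda_i|-|\lambda_j|\big)^2 + \kappa\, \Big(\sum_{i=1}^4 |\lambda_i|\Big)^2\:,\qquad \Act[P] = \int \Lag\big(P(\xi)\big)\, d^4\xi\:. \]
The action is varied with the local trace~$\Tr P(0)$ kept fixed. The case~$\kappa=0$ is that of~\cite{F, FFL}. A positive~$\kappa$ arises as the multiplier of the boundedness constraint~\cite{FKO}. Throughout the paper we fix
\[ 0 \leq \kappa < \tfrac{1}{4} \qquad\text{and set}\qquad \theta = 1+4\kappa \in [1,2)\:. \]

\subsection{The Euler-Lagrange Equations and State Stability}
We identify a matrix~$\slashed{g}+h$ of {\em vector-scalar structure} with the vector~$Z=(g,h)\in\C^5$. The identity matrix is~$\1=(0,1)$. We introduce the complex bilinear forms, the reflection and the discriminant
\begin{gather*}
\la Z,Z'\ra = gg'+hh'\:,\qquad [Z,Z'] = gg'-hh'\:,\qquad R(g,h)=(g,-h)\:,\\
D(Z) = \la Z,\overline Z\ra^2 - \big|[Z,Z]\big|^2\:.
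\end{gather*}
The matrix product of~$Z$ and~$RZ$ is~$[Z,Z]\,\1$. The negative semi-definite matrices of this type form the convex cone
\[ \Neg = \big\{ (g,h)\in\R^5 \,:\, g^0\leq 0,\ g^2\geq h^2 \big\}\:. \]
Its boundary contains the four-dimensional manifold
\[ \V = \big\{ w\,(v,1) \,:\, w>0,\ v^2=1,\ v^0<0 \big\}\:, \]
to which the matrices~$\slashed{k}+m_\beta$ in~\eqref{sea} belong.

The closed chain of~$Z$ has the double eigenvalues~$\la Z,\overline Z\ra\pm\sqrt{D}$ (see~\cite[Lemma~2.1]{F}). Thus~$D>0$ means timelike and~$D\leq 0$ spacelike separation, and
\beq \label{Lform}
\Lag(Z) = 4\theta\, \max(D,0) + 4(\theta-1)\, \big|[Z,Z]\big|^2\:.
\eeq
We define
\beq \label{Qdef}
Q(Z) = \theta\,\Theta(D)\,\Big( \la Z,\overline Z\ra\, Z - [Z,Z]\, R\overline Z \Big) + (\theta-1)\, [Z,Z]\, R\overline Z\:.
\eeq
For~$\kappa=0$ this is the product~$\frac{1}{2}\mathcal{M}[A]\,P$ of~\cite{F}. The function~$Q$ jumps across~$\{D=0\}$ and satisfies
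\beq \label{Qhom}
Q(uZ) = |u|^2 u\; Q(Z) \quad (u\in\C)\:,\qquad Q(\overline Z)=\overline{Q(Z)}\:,\qquad |Q(Z)|\leq C\,|Z|^3\:.
\eeq
It is the gradient of the Lagrangian for all variations, not only for those of vector-scalar structure. This is made precise by the next lemma, proved in Appendix~\ref{appA}.

\begin{Lemma} \label{lemmadiff}
Let~$Z\in\C^5$ and let~$X$ be any $4\times4$-matrix. Then
\beq \label{Lip}
\big|\Lag(Z+X)-\Lag(Z)\big| \leq C\,\big(|Z|+|X|\big)^3\, |X|\:.
\eeq
If~$D(Z)\neq0$ and~$[Z,Z]\neq0$, then
\[ \Lag(Z+X) = \Lag(Z) + 4\re\Tr\big(Q(Z)^*X\big) + o(|X|)\:. \]
\end{Lemma}

\begin{Def}
A homogeneous fermionic projector is a {\bf sea configuration} if~$\hat P$ has at most polynomial growth and has a $\V$-valued density with respect to a positive measure. It is {\bf regularized} if in addition~$\hat P$ has compact support, $P(0)$ is invertible and~$P(\xi)=O(|\xi|^{-3/2})$.
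\end{Def}
A regularized sea configuration is real analytic and has finite action. The kernel~$Q(x,y)=Q(P(\xi))$ is integrable in~$\xi$, so that
\[ \hat Q(k) = \int Q\big(P(\xi)\big)\, e^{-ik\xi}\, d^4\xi \;\in\; \R^5 \]
is a continuous function.

\begin{Def} \label{defEL}
A regularized sea configuration satisfies the {\bf EL equations} if there is~$r>0$ such that
\beq \label{EL}
\big(\hat Q(k)-r\1\big)\, d\hat P(k) = 0\:.
\eeq
It is {\bf state stable} on a compact set~$\hat K\supset\supp\hat P$ if moreover
\beq \label{stable}
\hat Q(k)-r\1 \in \Neg \qquad\text{for all } k\in\hat K\:.
\eeq
\end{Def}
In position space, \eqref{EL} states that
\[ \int Q(x,y)\,\psi(y)\, d^4y = r\,\psi(x) \]
for every wave function~$\psi$ in the image of~$P$. These are the EL equations for the physical wave functions of a causal fermion system~\cite{FKO}. Together with their adjoints they give the commutator equation~$[P,Q]=0$ of~\cite{F}.

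The inequality~\eqref{stable} is the regularized counterpart of the state stability of~\cite[\S5.6]{PFP}. For~$\kappa=0$, the conditions~\eqref{EL} and~\eqref{stable} are the EL equations of~\cite{FFL} on~$\hat K$, written for~$\hat P=-\nu$. The multiplier of the dimension constraint of~\cite{FFL} is zero here; that constraint is an inequality, which we choose to be inactive. The variational meaning of the two conditions is as follows (for the proof see again Appendix~\ref{appA}).

\begin{Lemma} \label{lemmafirst}
Let~$P$ be state stable on~$\hat K$. Let~$P'$ be any homogeneous fermionic projector with~$\supp\hat P'\subset\hat K$ and~$\Tr P'(0)=\Tr P(0)$. Then
\[ \liminf_{\tau\searrow0}\ \frac{1}{\tau}\,\Big( \Act\big[(1-\tau)P+\tau P'\big]-\Act[P] \Big) \geq 0\:. \]
\end{Lemma}

\subsection{Statement of the Main Results}
\begin{Thm} \label{thm1}
For every Dirac sea configuration~\eqref{sea} there is a family of regularized sea configurations~$(P^\varepsilon)_{\varepsilon>0}$ with the following properties.
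\begin{description}
\item[(1)] Every~$P^\varepsilon$ satisfies the EL equations~\eqref{EL}.
\item[(2)] Every~$P^\varepsilon$ is composed of surface states, i.e.\ $\hat P^\varepsilon$ is supported on finitely many smooth hypersurfaces.
\item[(3)] As~$\varepsilon\searrow0$, the~$P^\varepsilon$ converge to~$P$ as tempered distributions and locally uniformly away from the light cone.
\item[(4)] If~$y-x$ is spacelike, then for small~$\varepsilon$ the points~$x$ and~$y$ are spacelike separated by~$P^\varepsilon$. If~$y-x$ is timelike and~$(y-x)^2$ lies outside a discrete subset of~$(0,\infty)$, then for small~$\varepsilon$ they are timelike separated. Both statements hold locally uniformly in~$y-x$.
\end{description}
\end{Thm}
The exceptional set in~(4) consists of those values for which the unregularized kernel itself gives no timelike separation.

Instead of the pointwise convergence, one can arrange state stability at all momenta below a cutoff which tends to infinity.

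\begin{Thm} \label{thm2}
Let~$P$ be any sea configuration, for example~\eqref{sea}. Then there are compact sets~$\hat K_1\subset\hat K_2\subset\cdots$ with~$\hat K_j\supset\{|k|\leq j\}$ and regularized sea configurations~$P_j$ with the following properties.
\begin{description}
\item[(1)] $P_j$ satisfies the EL equations~\eqref{EL} and is state stable on~$\hat K_j$.
\item[(2)] The~$P_j$ converge to~$P$ as tempered distributions.
\end{description}
\end{Thm}

\section{The Gaussian Background} \label{secgauss}
Consider a sum of many plane waves~$Y_k\, e^{ik\xi}$ with~$Y_k\in\V$ and unrelated momenta. Its values are distributed approximately like a Gaussian vector with covariance~$\sum_k Y_kY_k^T$. The mean action is then a smooth function of this covariance. In this section we find a non-degenerate critical point of this Gaussian action. It will be essential that the~$Y_k$ point in different directions. We take most of them at rest in our frame, and we boost a small fraction towards the vertices of an octahedron.

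For a positive definite Hermitian $5\times5$-matrix~$C$, let~$Z_C$ be the complex Gaussian vector with~$\E\, Z_C\overline Z_C^T=C$ and~$\E\, Z_CZ_C^T=0$. For~$Y\in\R^5$ we write~$\partial_Y=\sum_i Y_i\,\partial/\partial Z_i$ and~$\overline\partial_Y=\sum_i Y_i\,\partial/\partial\overline Z_i$. We set
\begin{gather*}
\Phi(C)=\tfrac14\,\E\,\Lag(Z_C)\:,\qquad H_C\,Y=\E\,(\partial_YQ)(Z_C)\:,\\
T_C(Y_1,Y_2,Y_3)=\E\,\big(\partial_{Y_1}\partial_{Y_2}\overline\partial_{Y_3}Q\big)(Z_C)\:,
\end{gather*}
where the derivatives are distributional. All three expressions are smooth in~$C$. Since~$\overline\partial_Y\Lag=8\,\la Q,Y\ra$, the heat equation for the Gaussian density gives
\beq \label{heat}
\begin{split}
\Phi'(C)\big[YY'^{\,T}\big]&=2\,\la H_CY,Y'\ra\:,\\
\Phi''(C)\big[Y_1Y_3^T,Y_2Y'^{\,T}\big]&=2\,\la T_C(Y_1,Y_2,Y_3),Y'\ra\:,
\end{split}
\eeq
with the derivatives of~$\Phi$ extended complex linearly. If~$C$ is real, then~$H_C$ and~$T_C$ are real, and~$H_C$ is symmetric with respect to~$\la.,.\ra$.

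\begin{Prp} \label{prpback}
There are vectors~$Y^a\in\V$ spanning~$\R^5$ and rational numbers~$p_a>0$, labelled by the {\em types} $a\in\{0,\pm1,\pm2,\pm3\}$, and there is~$r_*>0$, such that the following holds for~$C_*=\sum_a p_a\,Y^a(Y^a)^T$, $H=H_{C_*}$ and~$T=T_{C_*}$.
\begin{description}
\item[(i)] $HY^a-r_*\1=\lambda_a\,RY^a$ with~$\lambda_a>0$.
\item[(ii)] Every~$Y^a$ is a non-degenerate critical point of the function
\[ f(Y)=2\,\la Y,HY\ra-4r_*\,\la\1,Y\ra \qquad\text{on } \V\:. \]
\item[(iii)] The tuple~$(Y^a)$ is a critical point of the function
\[ E\big((Y_a)\big)=\Phi\Big(\sum_a p_a\,Y_aY_a^T\Big)-4r_*\sum_a p_a\,\la\1,Y_a\ra \qquad\text{on } \V^7\:. \]
The kernel of the Hessian is the six-dimensional tangent space to the orbit of the Lorentz group.
\item[(iv)] Let~$\W$ be the interior of the convex cone generated by the vectors $T(Y^a,Y^b,Y^c)$. Then~$\W$ contains~$\1$ as well as an interior point of~$\Neg$.
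\end{description}
\end{Prp}
\Proof By~\eqref{Lform},
\[ \tfrac14\,\Lag=\Big(\theta\,\la Z,\overline Z\ra^2-\big|[Z,Z]\big|^2\Big)+\theta\,\max(-D,0)\:. \]
We decompose~$\Phi=\Phi_{\rm pol}+\Phi_{\rm rem}$ accordingly. For~$Y_a=w_a(v_a,1)$, Wick's rule gives
\begin{gather*}
\Phi_{\rm pol}\Big(\sum_a p_a\,Y_aY_a^T\Big)=\sum_{a,b}p_ap_b\,w_a^2w_b^2\;\Pi(v_av_b)\:,\\
\Pi(s)=\theta\,\big(4+(s+1)^2\big)-2\,(s-1)^2=\Pi(s_*)-(2-\theta)(s-s_*)^2\:,
\end{gather*}
where~$s_*=(2+\theta)/(2-\theta)\geq3$. Note that~$\Pi(s_*)>\Pi(1)=8\theta$. The polynomial part of~$T_C$ does not depend on~$C$,
\[ T_{\rm pol}(Y_1,Y_2,Y_3)=\theta\,\la Y_1,Y_3\ra\,Y_2+\theta\,\la Y_2,Y_3\ra\,Y_1-2\,[Y_1,Y_2]\,RY_3\:. \]

Let~$e$ be the past-directed unit vector of our frame and~$Y^\circ=(e,1)$. Since $D(Y^\circ)>0$, there is~$c$ such that~$D(GY^\circ+Z)>0$ for all~$G\in\C$ with~$|G|>c\,|Z|$. For~$b,\delta>0$ and positive definite~$C'$, rescaling the Gaussian variable along~$Y^\circ$ gives
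\beq \label{rem}
\Phi_{\rm rem}\big(b\,Y^\circ Y^{\circ T}+\delta\,C'\big)=\frac{\theta\,\delta^3}{\pi b}\;\E\int_\C \max\big(-D(GY^\circ+Z_{C'}),0\big)\,e^{-\delta|G|^2/b}\,d^2G\:.
\eeq
The integrand vanishes for~$|G|>c\,|Z_{C'}|$. Hence~\eqref{rem} is~$O(\delta^3)$ together with its derivatives in~$b$ and~$C'$. By~\eqref{heat}, the remainder contributes~$O(\delta^2)$ to~$H_C$ and~$O(\delta)$ to~$T_C$.

We choose~$p_0=1$, $p_a=\delta\,|a|$ for~$a\neq0$ and~$r_*=\Pi(1)$, with a small rational~$\delta$. Using a boost, we arrange that~$v_0=e$. For~$a\neq0$ we write~$v_a=s_ae+\sqrt{s_a^2-1}\,n_a$ with a spatial unit vector~$n_a\in S^2$. We work near the configuration
\beq \label{octa}
w_0=1\:,\qquad w_a=w_*:=\frac{\Pi(1)}{\Pi(s_*)}\:,\qquad s_a=s_*\:,\qquad n_{\pm i}=\pm e_i\:,
\eeq
where~$e_1,e_2,e_3$ is the standard basis of~$\R^3$. Here the seven vectors~$Y_a$ span~$\R^5$. We may therefore apply~\eqref{rem} with~$b=w_0^2-\delta$ and obtain
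\[ E=E_0+\delta E_1+\delta^2E_2+O(\delta^3) \]
in the $C^2$-norm, where
\begin{gather*}
E_0=\Pi(1)\,(w_0^4-4w_0)\:,\qquad E_1=\sum_a|a|\,\big(2w_0^2w_a^2\,\Pi(s_a)-4r_*w_a\big)\:,\\
E_2=\sum_{a,b}|a|\,|b|\,w_a^2w_b^2\,\Pi(v_av_b)\:.
\end{gather*}
At~\eqref{octa}, the function~$E_0$ has a non-degenerate critical point in~$w_0$, and~$E_1$ has one in the variables~$(w_a,s_a)_{a\neq0}$.

We next vary the~$n_a$ in~$E_2$. With~$\alpha=s_*/(s_*+1)\in[\frac34,1)$, we have $v_av_b-s_*=(s_*^2-1)(\alpha-n_a\cdot n_b)$. Up to a positive factor and an additive constant, $E_2$ thus equals
\[ 2\alpha\,\Big|\sum_a|a|\,n_a\Big|^2-\Tr\Sigma^2 \qquad\text{with}\qquad \Sigma=\sum_a|a|\,n_an_a^T\:. \]
For~$j\neq i$ we write the $j^{\rm th}$ component of~$n_{\pm i}$ as~$x_{ij}\pm y_{ij}$. Expanding in these twelve coordinates, the linear terms vanish, and the quadratic terms are eight times
\[ \sum_j\bigg(\alpha\,\Big(\sum_{i\neq j}i\,x_{ij}\Big)^2-\sum_{i\neq j}i\,(j-i)\,x_{ij}^2\bigg)-\sum_{i<j}ij\,(y_{ij}+y_{ji})^2\:. \]
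The $j^{\rm th}$ form in the first sum is degenerate only if~$\sum_{i\neq j}i/(j-i)=1/\alpha$. The left side takes the values~$-\frac72$, $-2$ and~$\frac52$, so this does not occur. The kernel is therefore given by~$x=0$ and~$y_{ij}=-y_{ji}$. These are the infinitesimal rotations.

We restrict the~$n_a$ to a slice transversal to the rotations. As~$\delta\searrow0$, the rescaled gradient
\[ \big(\partial_{w_0}E,\ \delta^{-1}\partial_{(w_a,s_a)}E,\ \delta^{-2}\partial_nE\big) \]
converges in~$C^1$ to~$(\partial_{w_0}E_0,\partial_{(w_a,s_a)}E_1,\partial_nE_2)$. This limit vanishes at~\eqref{octa}, and its Jacobian there is block triangular and invertible. For small~$\delta$ we thus get a non-degenerate critical point~$(Y^a)$ on the slice, which tends to~\eqref{octa}. Since~$E$ is Lorentz invariant, this proves~(iii).

By~\eqref{heat}, the derivative of~$E$ in its $a^{\rm th}$ argument is~$p_a\,df(Y^a)$. Hence~$Y^a$ is a critical point of
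\[ f\big(w(v,1)\big)=2w^2w_0^2\,\Pi(ve)-4r_*w+2\delta\,w^2\sum_b|b|\,w_b^2\,\Pi(vv_b)+O(\delta^2)\:. \]
For~$a=0$ the Hessian is non-degenerate already at~$\delta=0$, because~$\Pi(1)>0$ and~$\Pi'(1)>0$. For~$a\neq0$ we use the coordinates~$(w,s,n)$. The $(w,s)$-block has a non-degenerate limit, and the mixed block is~$O(\delta)$. The $n$-block divided by~$\delta$ tends to a nonzero multiple of the Hessian of~$n^T\Sigma n$ on~$S^2$. This Hessian is non-degenerate at~$\pm e_i$, because~$\Sigma={\rm diag}(2,4,6)$ has simple eigenvalues. This proves~(ii).

The normal of~$\V$ at~$Y$ with respect to~$\la.,.\ra$ is~$RY$. Thus~(ii) gives the equation in~(i) with real~$\lambda_a$. In the limit~$\delta\searrow0$ we have~$HY=T_{\rm pol}(Y,Y^\circ,Y^\circ)$. For~$Y=w(v,1)$ and~$s=ve$, its vector component is
\[ w\,\big(\theta(s+1)-2(s-1)\big)\,e+2\theta\,w\,v\:. \]
Hence~$\lambda_0\to4\theta$ and~$\lambda_a\to2\theta$ for~$a\neq0$, proving~(i).

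Property~(iv) is stable under small perturbations of the generators. It therefore suffices to check it for~$T_{\rm pol}$ at~\eqref{octa}. We compute
\begin{gather*}
T_{\rm pol}\big((v_a,1),(v_a,1),(v_a,1)\big)=4\theta\,(v_a,1)\:,\\
T_{\rm pol}\big((v_1,1),(v_{-1},1),Y^\circ\big)=2\theta\,(s_*+1)\,(-e,\,s_*+2)\:.
\end{gather*}
As the~$(v_a,1)$ span~$\R^5$, their sum~$((1+6s_*)e,7)$ lies in~$\W$. It is also an interior point of~$\Neg$. Adding a positive multiple of~$(-e,s_*+2)$, we get a positive multiple of~$\1$.
\QED
From now on we keep the objects of this proposition fixed.

\section{The Resonant States} \label{secres}
Since~$Q$ is homogeneous of degree three, three high-energy waves with momenta~$k_1,k_2,k_3$ contribute to~$\hat Q$ at~$k_1+k_2-k_3$. By arranging many such triples, we can prescribe~$\hat Q$ at a given low momentum. We take the momenta from arithmetic progressions of length about~$n$, so that~$4n-1$ states give~$n^2$ triples. In this way any force in~$\W$ can be produced while the covariance of the background stays unchanged.

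\begin{Def} \label{defdata}
{\bf Low-energy data} consist of a lattice~$\Gamma$ in momentum space, finite sets~$X_0\subset X\subset\Gamma$, vectors~$V_t\in\V$ for~$t\in X_0$ and vectors~$U_t\in\W$ for~$t\in X$, such that for some~$\lambda>0$,
\[ \la V_t,HV_t\ra\neq0 \qquad\text{and}\qquad U_t=\1+\lambda\,RV_t \qquad\text{for all } t\in X_0\:. \]
\end{Def}
The~$V_t$ are the desired Fourier coefficients of~$P$, and the~$U_t$ those of~$Q/r$. We set~$V_t=0$ for~$t\in X\setminus X_0$. The first condition holds on a dense subset of~$\V$, because the function~$\la Y,HY\ra$ is analytic and, by~(i), nonzero at~$Y^0$. For any given~$V_t$, the vectors~$\1+\lambda RV_t$ lie in~$\W$ if~$\lambda$ is small.

We first determine the forces. For~$t\in X$ and a small~$\eta>0$ we set~$W_t=r_*U_t-\eta HV_t\in\W$. For~$t\in X_0$ we consider on~$\V$ the function
\[ f_t(Y)=f(Y)+4\,\la W_t,Y\ra\:. \]
After rescaling,
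\[ \eta^{-1}f_t(\eta Y)=4r_*\lambda\,[V_t,Y]+\eta\,\big(2\,\la Y,HY\ra-4\,\la HV_t,Y\ra\big)\:. \]
Both summands are critical at~$Y=V_t$. In the coordinates~$Y=w(v,1)$, the Hessian of the first summand is positive definite in~$v$, and its other entries vanish. The $ww$-entry of the Hessian of the second is a nonzero multiple of~$\la V_t,HV_t\ra$. Hence, for small~$\eta$, the point~$\eta V_t$ is a non-degenerate critical point of~$f_t$.

We fix such an~$\eta$. We then perturb every~$W_t$, by as little as we like, to arrange that
\beq \label{Wt}
W_t=\sum_{a,b,c}\omega_{tabc}\;T(Y^a,Y^b,Y^c) \qquad\text{with rational } \omega_{tabc}\geq0\:.
\eeq
For~$t\in X_0$, the function~$f_t$ still has a non-degenerate critical point~$Y^*_t$ close to~$\eta V_t$.

We next build a finite set~$\mathcal A\subset\Gamma\times\Z^m$, called the {\em cell}, each of whose elements has a type. The component in~$\Z^m$ will later be turned into a large momentum. A {\em block} with label~$(t,a,b,c)$ uses three basis vectors~$\epsilon_1,\epsilon_2,\epsilon_3$ of~$\Z^m$ which are used nowhere else. It consists of the elements
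\begin{align*}
&(t,\ \epsilon_1+i\,\epsilon_3)\:, && 1\leq i\leq n\:, && \text{of type } a\:,\\
&(0,\ \epsilon_2+i'\epsilon_3)\:, && 1\leq i'\leq n\:, && \text{of type } b\:,\\
&(0,\ \epsilon_1+\epsilon_2+i''\epsilon_3)\:, && 2\leq i''\leq 2n\:, && \text{of type } c\:.
\end{align*}
The~$n^2$ triples~$(k_1,k_2,k_3)$ with~$i+i'=i''$ satisfy~$k_1+k_2-k_3=(t,0)$. We say that they {\em resonate at~$t$}. A {\em free state} is an element~$(0,\epsilon)$ with a basis vector~$\epsilon$ used nowhere else.

The cell is to contain~$n_0\,\omega_{tabc}/n^2$ blocks of each label, and as many free states as are needed to have~$n_0p_a$ elements of type~$a$ in total. The blocks contain at most~$4n_0\sum\omega_{tabc}/n$ elements. We choose~$n$ so large that this is less than~$n_0\min_ap_a$. We then choose~$n_0$ such that all the above numbers are integers. Thus the cell contains a free state of every type. Finally, we let~$\zeta\in\Z^m$ have the entry zero at every vector~$\epsilon_3$ and the entry one at all other basis vectors. Then
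\beq \label{zeta}
\zeta\cdot j\in\{1,2\}\qquad\text{for all } (t,j)\in\mathcal A\:.
\eeq

We now take~$N$ copies~$\mathcal A_1,\ldots,\mathcal A_N\subset\Gamma\times(\Z^m)^N$ of the cell, the $i^{\rm th}$ copy using the $i^{\rm th}$ factor~$\Z^m$. Identifying~$t$ with~$(t,0)$, we set
\[ K=X_0\cup\mathcal A_1\cup\cdots\cup\mathcal A_N\:,\qquad M=n_0N\:. \]
The group dual to~$\Gamma\times(\Z^m)^N$ is a torus. We write its points as~$x=(\xi,\vartheta_1,\ldots,\vartheta_N)$, its characters as~$e^{ikx}$ and its normalized Haar measure as~$dx$. We let~$Y^*=(Y^*_k)_{k\in K}$, where~$Y_k^*=Y^a$ if~$k$ has type~$a$. For a family~$Y=(Y_k)_{k\in K}$ in~$\R^5$ we define
\beq \label{Fdef}
Z(x)=\frac{1}{\sqrt M}\sum_{k\in K}Y_k\,e^{ikx}\:,\qquad F_k(Y)=\sqrt M\int Q\big(Z(x)\big)\,e^{-ikx}\,dx\:.
\eeq
The~$F_k$ are real, because~$Z(-x)=\overline{Z(x)}$. We shall compare them with
\[ F^\infty_k(Y)=H_CY_k+\frac1M\sum T_C(Y_{k_1},Y_{k_2},Y_{k_3})\:,\qquad C=\frac1M\sum_{k\in K\setminus X_0}Y_kY_k^T\:. \]
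Here the first sum runs over all triples which resonate at~$k$, so it is empty unless~$k\in X$. For~$k\in X\setminus X_0$ we set~$Y_k=0$. By construction,
\beq \label{Fstar}
F^\infty_k(Y^*)=HY^a\quad\text{for $k$ of type } a\:,\qquad F^\infty_t(Y^*)=HY^*_t+W_t\quad\text{for } t\in X\:.
\eeq

\begin{Lemma} \label{lemmaedge}
There is a ball around~$Y^*$ in the norm~$\|Y\|=\max_k|Y_k|$, with a radius independent of~$N$, on which
\[ F_k-F_k^\infty\longrightarrow0\qquad\text{in~$C^1$ as } N\to\infty\:, \]
uniformly in~$k\in K\cup X$. Here derivatives are measured in the norm~$\|.\|$.
\end{Lemma}
\Proof This is an Edgeworth expansion. Since~$Q$ is discontinuous, we carry it out for the characteristic functions. We consider~$F_k$ along a line~$Y+\sigma Y'$ with~$\|Y'\|\leq1$. For~$\tau\in\C^5$ we write~$\tau\cdot Z=\re(\overline\tau^TZ)$ and set
\[ \gamma(\tau)=\E\,e^{i\tau\cdot Z_C}\:,\qquad \hat\rho_k(\tau,\sigma)=\sqrt M\int\big(e^{i\tau\cdot Z(x)}-\gamma(\tau)\big)\,e^{-ikx}\,dx\:. \]
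The function~$\hat\rho_k$ is the Fourier transform of a complex measure~$\rho_k$ on~$\C^5$. By~\eqref{Qhom} we have~$\E\,Q(Z_C)=0$, and thus~$F_k=\int Q\,d\rho_k$. As~$Q$ grows polynomially, such an integral is bounded by a fixed Schwartz seminorm of the Fourier transform. We shall show the following.
\begin{description}
\item[(a)] For every~$l$ and all~$N\geq N(l)$, the derivatives of~$\hat\rho_k$ in~$(\tau,\sigma)$ up to order~$l$ are bounded by~$C_l\,(1+|\tau|)^{-l}$.
\item[(b)] There are measures~$\rho_k^\infty$ which satisfy the same bounds, such that $F^\infty_k=\int Q\,d\rho^\infty_k$ and~$\hat\rho_k-\hat\rho^\infty_k\to0$ for bounded~$\tau$.
\end{description}
All estimates are uniform in~$k$, $Y$ and~$Y'$. By interpolation, (a) and~(b) imply that~$\hat\rho_k-\hat\rho_k^\infty$ and its $\sigma$-derivative tend to zero in every Schwartz seminorm, on a slightly smaller ball. This gives the result.

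Let~$B_0(\xi)$ and~$B_j(\xi,\vartheta_j)$ be the sums of the~$Y_ke^{ikx}$ over~$X_0$ and over~$\mathcal A_j$, respectively. We introduce
\[ \phi_j=\int e^{i\tau\cdot B_j/\sqrt M}\,d\vartheta_j\:,\qquad \gamma_j=\exp\Big(-\frac{1}{4M}\sum_{k\in\mathcal A_j}|\overline\tau^TY_k|^2\Big)\:, \]
so that~$\gamma=\prod_j\gamma_j$. We abbreviate~$a_k=\frac i2\,\overline\tau^TY_k$ and~$b_k=\frac i2\,\tau^TY_k$. These are the symbols of~$\partial_{Y_k}$ and~$\overline\partial_{Y_k}$.

The $\Z^m$-components of the elements of the cell are distinct. By~\eqref{zeta}, no sum of at most three of them vanishes. Moreover, one of them is the sum of two others only for the resonant triples. Hence Taylor expansion gives
\beq \label{cumulant}
\phi_j=\gamma_j+M^{-3/2}\sum\Big(e^{it\xi}\,a_{k_1}a_{k_2}b_{k_3}+e^{-it\xi}\,b_{k_1}b_{k_2}a_{k_3}\Big)+O(N^{-2})\:,
\eeq
where we sum over the resonant triples in~$\mathcal A_j$. Likewise, $\phi_j$ and~$\gamma_j$ are~$1+O(N^{-1})$. Here and below, the error terms obey the stated bounds together with all their $(\tau,\sigma)$-derivatives, up to factors which are polynomial in~$|\tau|$.

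Every free state~$k$ contributes to~$\phi_j$ the factor~$J_0(|\overline\tau^TY_k|/\sqrt M)$, and the Bessel function satisfies~$|J_0(y)|\leq(1+cy^2)^{-1/4}$ for some~$c>0$. The vectors~$Y_k$ of the free states of a cell span~$\R^5$, uniformly on a small ball. Consequently,
\[ |\phi_j|,\ \gamma_j\;\leq\;\big(1+c\,|\tau|^2/N\big)^{-1/4}\:. \]
It follows that every product of~$N-1$ or~$N$ factors, each equal to some~$\phi_j$ or~$\gamma_j$, satisfies the bounds in~(a). Namely, there are at most~$N^i$ ways of choosing~$i\leq l$ factors to differentiate, and each of these factors is~$O(N^{-1})$. For large~$N$, the remaining factors decay faster than any given power of~$|\tau|$, uniformly in~$N$.

If~$k\in\mathcal A_j$, we first integrate over the angles~$\vartheta$ and obtain
\[ \hat\rho_k=\int e^{i\tau\cdot B_0/\sqrt M}\,\big(a_k+O(N^{-1/2})\big)\prod_{i\neq j}\phi_i\;d\xi\:. \]
This gives~(a) and~(b) with~$\hat\rho^\infty_k=a_k\gamma$. If~$k=t\in X$, then
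\[ \hat\rho_t=\sqrt M\int\Big(e^{i\tau\cdot B_0/\sqrt M}\prod_j\phi_j-\prod_j\gamma_j\Big)\,e^{-it\xi}\,d\xi\:. \]
We replace the factors one at a time. Since~$\phi_j-\gamma_j=O(N^{-3/2})$, this gives~(a). Using~\eqref{cumulant}, we obtain~(b) with
\[ \hat\rho^\infty_t=\gamma\,\Big(a_t+\frac1M\sum_{\text{at } t}a_{k_1}a_{k_2}b_{k_3}\Big)+\gamma\,\Big(b_{-t}+\frac1M\sum_{\text{at } -t}b_{k_1}b_{k_2}a_{k_3}\Big)\:, \]
where~$b_{-t}=0$ unless~$-t\in X_0$. When paired with~$Q$, the first summand gives~$F^\infty_t$. The second gives zero, because~$Q(e^{i\varphi}Z)=e^{i\varphi}Q(Z)$.
\QED

\section{Periodic Solutions} \label{secper}
By~\eqref{Fstar}, the family~$Y^*$ solves the limiting equations. In the limit, the background acts on the low-energy states, but there is no back reaction. We can therefore solve the equations for finite~$N$ with the inverse function theorem. Afterwards we wind space-time around the large torus so densely that the solution persists.

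\begin{Def}
Let~$P_0(\xi)=\sum_k Y_k\,e^{ik\xi}$ be a finite sum over distinct points of a lattice~$\Gamma$, with coefficients~$Y_k\in\V$ spanning~$\R^5$. Let~$\hat Q_0(k)$, $k\in\Gamma$, be the Fourier coefficients of the periodic function~$Q(P_0(\xi))$. We call~$P_0$ a {\bf periodic solution} for~$\Gamma$ if there is~$r>0$ such that for all~$k$ occurring in the sum,
\beq \label{perEL}
\hat Q_0(k)-r\1=\lambda_k\,RY_k\qquad\text{with } \lambda_k>0\:.
\eeq
\end{Def}
Since~$[Y_k,Y_k]=0$, the matrix~\eqref{perEL} annihilates~$Y_k$. Moreover, it lies in~$\Neg$.

Let~$\Omega_l$ be a sequence of homomorphisms from~$(\Z^m)^N$ to the rational span of~$\Gamma$. We set~$\iota_l(t,j)=t+\Omega_lj$. The image of~$\iota_l$ is a lattice~$\Gamma_l\supset\Gamma$. We call the sequence {\em generic} if every nonzero~$(t,j)$ lies in the kernel of~$\iota_l$ for only finitely many~$l$. To get a generic sequence, it suffices that each~$\Omega_l$ avoids finitely many proper affine subspaces. Hence there are generic sequences converging to any given homomorphism~$\Omega:(\Z^m)^N\to\R^4$. There are also generic sequences with values in~$\Gamma$. For the latter, $\Gamma_l=\Gamma$ and~$|\iota_l(k)|\to\infty$ for every~$k\in K\setminus X_0$.

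\begin{Prp} \label{prpper}
Let low-energy data and~$\delta>0$ be given. Then the cell can be chosen such that for every sufficiently large~$N$ there are~$r>0$ and vectors~$V'_k\in\V$, $k\in K$, with the following properties.
\begin{description}
\item[(1)] $|V'_t-V_t|<\delta$ for~$t\in X_0$. The other~$V'_k$ are the same in all copies of the cell and are bounded independently of~$N$.
\item[(2)] For every generic sequence there are~$V^l_k\to V'_k$ such that, for large~$l$,
\[ P_0(\xi)=\sum_{k\in K}V^l_k\,e^{i\,\iota_l(k)\,\xi} \]
is a periodic solution for~$\Gamma_l$ with multiplier~$r$, and~$|\hat Q_0(t)/r-U_t|<\delta$ for all~$t\in X$.
\end{description}
\end{Prp}
\Proof We choose charts of~$\V$ centered at the points~$Y^a$ and~$Y_t^*$, and we denote the coordinates of~$Y_k$ by~$y_k\in\R^4$. Let~$\overline y\in(\R^4)^7$ be the vector formed by the averages of the~$y_k$ over the~$p_aM$ states of each type~$a$. In order to fix the Lorentz symmetry, we choose a linear map~$\chi:(\R^4)^7\to\R^6$ which is bijective on the tangent space to the orbit in Proposition~\ref{prpback}~(iii). We consider the equations
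\beq \label{Geq}
G_k(y):=4\,\Big\la F_k-r_*\1,\ \frac{\partial Y_k}{\partial y_k}\Big\ra+M\,\frac{\partial}{\partial y_k}\big|\chi(\overline y)\big|^2=0\qquad (k\in K)\:.
\eeq

We first show that the last term vanishes for every solution near~$y=0$. Let~$L$ be an infinitesimal Lorentz transformation acting on the vector component. From~\eqref{Qdef} one sees that~$\re\la\overline{Q(Z)},LZ\ra=0$ for all~$Z$. Integrating over the torus gives~$\sum_k\la F_k-r_*\1,LY_k\ra=0$. We contract~\eqref{Geq} with the coordinate vector field~$z=(z_k)$ of~$L$ and sum over~$k$. This yields~$\chi(\overline y)\cdot\chi(\overline z)=0$. For small~$\|y\|$, the vectors~$\chi(\overline z)$ fill out~$\R^6$ as~$L$ varies. Thus~$\chi(\overline y)=0$, and~\eqref{Geq} reduces to
\beq \label{Fnormal}
F_k-r_*\1=\lambda_k\,RY_k\qquad\text{with } \lambda_k\in\R\:.
\eeq

Let~$G^\infty$ be defined by~\eqref{Geq} with~$F^\infty$ in place of~$F$. Then~$G^\infty(0)=0$ by~\eqref{Fstar}. Its second derivatives are bounded independently of~$N$, because it is composed of averages and fixed smooth functions.

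We claim that the derivative of~$G^\infty$ at zero has an inverse which is bounded independently of~$N$. For~$k$ of type~$a$, the linearization of~$G_k^\infty$ is the Hessian of~$f$ at~$Y^a$ applied to~$y_k$, plus a fixed linear function of~$\overline y$. Averaging over each type and multiplying by~$p_a$, we obtain the Hessian of~$E+|\chi|^2$ applied to~$\overline y$. This Hessian is invertible. Indeed, pairing a vector in its kernel with the tangent vectors to the orbit shows that~$\chi$ vanishes on it. By~(iii) the vector is then tangent to the orbit, and so it is zero. We can thus solve first for~$\overline y$ and then, by~(ii), for every~$y_k$ with~$k\notin X_0$. The remaining unknowns~$y_t$ are determined by the invertible Hessians of the~$f_t$. This proves the claim.

By Lemma~\ref{lemmaedge} and the contraction principle, for large~$N$ the map~$G$ has a unique zero~$y^N$ in a ball of fixed radius. This zero is non-degenerate, and~$\|y^N\|\to0$. By uniqueness, it is invariant under permutations of the cells. We set~$V'_k=Y_k/\eta$ and~$r=Mr_*/\eta^3$. By~\eqref{Qhom}, the Fourier coefficients of~$Q(\sum_kV'_ke^{ikx})$ are~$rF_k/r_*$.

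We take the perturbation in~\eqref{Wt} sufficiently small and~$N$ sufficiently large. Then~(1) holds, and~\eqref{Fstar} shows that~$|F_t/r_*-U_t|<\delta$ for~$t\in X$. Moreover, all~$\lambda_k$ in~\eqref{Fnormal} are positive. This follows from~(i) if~$k\notin X_0$, and from~$\lambda>0$ if~$k\in X_0$.

We now keep~$N$ fixed. Let~$\mu_l$ be the image of the normalized Haar measure of the torus dual to~$\Gamma_l$ under the map dual to~$\iota_l$. The integral~$\int e^{ikx}d\mu_l$ equals one if~$\iota_l(k)=0$ and vanishes otherwise. For a generic sequence, the~$\mu_l$ therefore converge weakly to~$dx$. We define~$F^l$ and~$G^l$ by replacing~$dx$ in~\eqref{Fdef} by~$d\mu_l$.

The function~$D(Z(x))$ is analytic. It is positive at~$x=0$, because~$D=4g^2h^2$ for real~$Z$. Its zero set is thus a null set for~$dx$ and for every~$\mu_l$. Away from this zero set, the bounded function~$Q(Z(x))$ is jointly continuous in~$x$ and~$y$. Hence~$F^l$ is continuous, and~$F^l(y^l)\to F(y)$ whenever~$y^l\to y$. In other words, $F^l\to F$ and~$G^l\to G$ locally uniformly.

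The zero~$y^N$ has Brouwer degree~$\pm1$. Therefore~$G^l$ has zeros converging to~$y^N$. The derivation of~\eqref{Fnormal} applies to~$\mu_l$ without changes, and the strict inequalities persist. Finally, $\iota_l$ is injective on~$K\cup X$ for large~$l$. This proves~(2).
\QED

\section{The Envelope} \label{secenv}
A periodic solution has infinite action in Minkowski space. We therefore multiply it by a decaying scalar function~$u$. By~\eqref{Qhom}, the kernel~$Q$ is then multiplied by~$|u|^2u$. If~$u$ has compact support in momentum space, so does~$|u|^2u$. This makes it possible to preserve the EL equations exactly.

\begin{Def}
Let~$\mu\neq0$ be a finite positive measure of compact support on momentum space, and set
\[ u(\xi)=\int e^{ik\xi}\,d\mu(k)\:,\qquad q(k)=\int|u|^2u\;e^{-ik\xi}\,d^4\xi\:. \]
We call~$\mu$ an {\bf envelope} for the lattice~$\Gamma$ if~$u=O(|\xi|^{-3/2})$ and
\beq \label{envelope}
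q(k)=1\:,\qquad q(k+t)=0\qquad\text{for all } k\in\supp\mu\:,\ t\in\Gamma\setminus\{0\}\:.
\eeq
\end{Def}

\begin{Lemma} \label{lemmalift}
Let~$P_0$ be a periodic solution and~$\mu$ an envelope for~$\Gamma$. Then $P=uP_0$ is a regularized sea configuration which satisfies the EL equations and is state stable on~$\supp\hat P$. Moreover,
\beq \label{Qlift}
\hat Q(k)=\sum_{t\in\Gamma}q(k-t)\,\hat Q_0(t)\qquad\text{for all } k\:.
\eeq
\end{Lemma}
\Proof We have~$Q(P)=|u|^2u\;Q(P_0)$. The first factor is integrable, and the second is bounded and periodic. Approximating the second factor by its Fej\'er means gives~\eqref{Qlift}. The sum is finite, because~$q$ has compact support. The measure~$\hat P$ is the sum of the translates of~$\mu$ by~$k$, multiplied by~$Y_k$. On the support of such a translate, \eqref{envelope} and~\eqref{Qlift} give~$\hat Q=\hat Q_0(k)$. The result follows from~\eqref{perEL}.
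\QED

The simplest envelope is a sphere. Let~$\sigma_s$ be the normalized surface measure of~$\{|k|=s\}$. Its Fourier transform is
\beq \label{js}
j_s(\xi)=\frac{2\,J_1(s|\xi|)}{s|\xi|}=O\big(|\xi|^{-3/2}\big)\:.
\eeq
The corresponding function~$q$ is radial and is supported in~$\{|k|\leq3s\}$. Its value on the sphere is~$\int j_s^4\,d^4\xi>0$. Hence a multiple of~$\sigma_s$ is an envelope, provided that~$4s$ is less than the minimal distance of~$\Gamma$. We also note that the conditions of Definition~\ref{defEL} are preserved if~$P$ is multiplied by a positive constant.

\section{The Continuum Limit} \label{seclimit}
The high-energy states disappear in the distributional limit once their momenta are large enough. Pointwise, however, they typically dominate the low-energy states. To get pointwise convergence, we choose their momenta such that they interfere destructively on a given compact set.

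\begin{Lemma} \label{lemmacancel}
For every compact set~$\mathcal C\subset\R^4\setminus\{0\}$ there are momenta $b_1,\ldots,b_I$ such that~$\prod_i|1+e^{ib_i\xi}|\leq\frac12$ for all~$\xi\in\mathcal C$.
\end{Lemma}
\Proof For~$\Lambda>1$, let~$\nu$ be the positive measure with density $(4\pi)^{-2}(e^{-|b|^2/4\Lambda^2}-e^{-|b|^2/4})$. The Fourier series of~$\log|1+e^{iy}|$ gives
\[ \int\log\big|1+e^{ib\xi}\big|\,d\nu(b)=\sum_{l=1}^\infty\frac{(-1)^{l+1}}{l}\,\Big(\Lambda^4e^{-\Lambda^2l^2|\xi|^2}-e^{-l^2|\xi|^2}\Big)\:. \]
For large~$\Lambda$ this is negative on~$\mathcal C$. By compactness, it stays negative if we cut off the logarithm from below at a sufficiently low level. The resulting integrands are bounded and equicontinuous in~$b$. We may therefore replace~$\nu$, after normalization, by a weakly close average of finitely many Dirac measures. The corresponding product is less than one on~$\mathcal C$, and a power of it has the required property.
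\QED

We shall approximate the standard $i\delta$-regularization~$P^{(\delta)}$, which is obtained by inserting a factor~$e^{\delta k^0}$ into~\eqref{sea}. This amounts to replacing~$\xi^0$ by~$\xi^0-i\delta$. The explicit formulas in terms of Bessel functions~\cite[Section~1.2]{CL} show that~$P^{(\delta)}\to P$ locally uniformly away from the light cone.

\begin{Lemma} \label{lemmacausal}
On every compact set of spacelike vectors, $D(P^{(\delta)}(\xi))<0$ for sufficiently small~$\delta$. For timelike~$\xi$ we have~$D(P(\xi))>0$ unless~$\xi^2$ lies in a discrete subset of~$(0,\infty)$.
\end{Lemma}
\Proof Let~$\xi$ be spacelike and~$d=\sqrt{-\xi^2}$. Then~$P(\xi)=(i\alpha\xi,h)$ with
\[ \alpha\,d=-\sum_\beta\frac{\rho_\beta m_\beta^2}{8\pi^3d}\,K_2(m_\beta d)\:,\qquad h=\sum_\beta\frac{\rho_\beta m_\beta^2}{8\pi^3d}\,K_1(m_\beta d)\:. \]
As~$K_2>K_1>0$, the real vector~$a=(\alpha\xi,h)$ satisfies~$\la a,a\ra<0$. With~$\dot a=\partial a/\partial\xi^0$, expanding in~$\delta$ gives
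\[ D\big(P^{(\delta)}(\xi)\big)=4\delta^2\,\Big(\la a,a\ra\la\dot a,\dot a\ra-\la a,\dot a\ra^2\Big)+O(\delta^3)\:. \]
We must show that the component of~$\dot a$ orthogonal to~$a$ has a positive square. The plane spanned by~$(\xi,0)$ and~$\1$ has signature~$(1,1)$ and contains~$a$. Hence the part of this component lying in the plane has a non-negative square. The part orthogonal to the plane is~$\alpha$ times the projection of the time direction onto~$\xi^\perp$. This vector is timelike, which proves the first statement.

For timelike~$\xi$ we have~$P=(\alpha\xi,h)$ with complex~$\alpha$ and~$h$. Thus $D=(\alpha\overline h+h\overline\alpha)^2\,\xi^2\geq0$. This is an analytic function of~$\xi^2>0$. It has a pole at~$\xi^2=0$ (see~\cite[Section~3]{F}), so its zeros are isolated.
\QED

To control the distributional convergence, we use the norm
\beq \label{norm}
\|P\|_*=\sup\Big\{\Big|\int\varphi\,d\hat P\Big|\;:\;|\varphi|+|\nabla\varphi|\leq(1+|k|)^{-p}\Big\}\:.
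\eeq
Here~$p\geq1$ is so large that~$(1+|k|)^{-p}$ is integrable for the sea configuration to be approximated. Convergence in this norm implies convergence as tempered distributions.

Every sea configuration can be approximated in this norm by finite sums
\beq \label{lowsum}
\sum_{t\in X_0}V_t\,e^{it\xi}\qquad\text{with } V_t\in\V\:,\quad\la V_t,HV_t\ra\neq0\:,
\eeq
where~$X_0$ lies in any sufficiently fine lattice. Indeed, we approximate the density of~$\hat P$ by a simple function and each of the resulting scalar measures by finitely many atoms. We then move the atoms to distinct nearby lattice points and perturb their coefficients slightly. If~$\hat P$ is finite, the approximation is also locally uniform in position space.

\medskip\noindent
{\em Proof of Theorem~\ref{thm1}.} We have~$\|P^{(\delta)}-P\|_*\to0$, and the inequalities in Lemma~\ref{lemmacausal} are strict. By a diagonal argument, it therefore suffices to prove the following. For fixed~$\delta$ and a compact set~$\mathcal C\subset\R^4\setminus\{0\}$, there are solutions with the properties~(1) and~(2) which are arbitrarily close to~$P^{(\delta)}$, both in the norm~\eqref{norm} and uniformly on~$\mathcal C$.

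We approximate~$P^{(\delta)}$ by a sum~\eqref{lowsum} and complete it to low-energy data with~$X=X_0$. We apply Proposition~\ref{prpper} with a small tolerance; this fixes the cell. We let~$b_1,\ldots,b_I$ be as in Lemma~\ref{lemmacancel} for the set~$\mathcal C\cup2\,\mathcal C$. For a large integer~$d$ and a momentum~$a$, we set~$N=2^{Id}$ and define~$a_1,\ldots,a_N$ by multiplying out,
\[ S(\xi):=e^{ia\xi}\,\prod_{i=1}^I\big(1+e^{ib_i\xi}\big)^d=\sum_{i=1}^Ne^{ia_i\xi}\:. \]
We choose a generic sequence converging to the homomorphism
\[ \Omega(j_1,\ldots,j_N)=\sum_i(\zeta\cdot j_i)\,a_i\:. \]
By~\eqref{zeta} and Proposition~\ref{prpper}, the corresponding periodic solutions converge as~$l\to\infty$, in the norm~\eqref{norm} and locally uniformly, to
\[ \sum_{t\in X_0}V'_t\,e^{it\xi}+B'(\xi)\,S(\xi)+B''(\xi)\,S(2\xi)\:. \]
Here~$B'$ and~$B''$ are trigonometric polynomials with frequencies in~$X\cup\{0\}$. Their coefficients are bounded independently of~$d$ and do not depend on~$a$.

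On~$\mathcal C$, the last two terms are~$O(2^{-d})$, uniformly in~$a$. For fixed~$d$, they tend to zero in the norm~\eqref{norm} as~$|a|\to\infty$. Choosing first~$d$, then~$|a|$ and then~$l$ large, we get a periodic solution~$P_0$ close to~$P^{(\delta)}$ in both senses.

Finally, we multiply~$P_0$ by~$j_s$ with a small~$s$. The product is again close to~$P^{(\delta)}$. It satisfies the EL equations by Lemma~\ref{lemmalift}, and in momentum space it is supported on finitely many disjoint spheres.
\QED

\section{State Stability} \label{secstable}
With Proposition~\ref{prpper} we can arrange the inequality~\eqref{stable} at any finite number of lattice points. It remains to control the sum~\eqref{Qlift} between the lattice points, and here a single sphere is not a good enough envelope. We shall construct an envelope which consists of a thin shell at low energy and many spheres at high energy. Near the shell, the function~$q$ will lie slightly above one. Everywhere else, the sum~\eqref{Qlift} will pick up a coefficient~$\hat Q_0(t)$ at a distant lattice point~$t$, which we can make as large as we like.

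\begin{Prp} \label{prpenv}
Let~$\Gamma$ be a multiple of the lattice~$D_4=\{x\in\Z^4:\sum_ix_i\text{ even}\}$, and let~$\varepsilon>0$. Then there is a sequence of envelopes~$\mu_0+\mu'_J$ for~$\Gamma$, whose functions~$q$ decompose into continuous non-negative parts~$q=q_0+q'_J$, with the following properties.
\begin{description}
\item[(a)] The positive measure~$\mu_0\neq0$ and the function~$q_0$ do not depend on~$J$. They are supported in a ball around the origin whose diameter is less than the minimal distance of~$\Gamma$.
\item[(b)] The supports of the positive measures~$\mu'_J$ and of the~$q'_J$ leave every compact set as~$J\to\infty$. The mass of~$\mu'_J$ and the function~$\overline q(k)=\sum_{t\in\Gamma}q'_J(k-t)$ do not depend on~$J$.
\item[(c)] There is~$c_0>0$ such that for every~$k$, either~$\overline q(k)\geq c_0$ or else
\[ 1\leq q_0(k-t)\leq1+\varepsilon\qquad\text{for some } t\in\Gamma\:. \]
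\end{description}
\end{Prp}

The centers of the spheres are provided by the next lemma. We call a triple~$(a,b,c)$ {\em trivial} if~$c\in\{a,b\}$, and we let~$e_1,\ldots,e_4$ be the standard basis of~$\Z^4$.

\begin{Lemma} \label{lemmacomb}
Fix~$n$, let~$B$ be a sufficiently large integer and set~$\nu=\lfloor B^{8/5}\rfloor$. There is a set~$A\subset\Z^4$ which is the disjoint union of the five points
\[ 0\:,\quad y=(2B-1)\,e_1\:,\quad y'=-(B+2)\,e_1\:,\quad z=(2B-1)\,e_2\:,\quad z'=-(B+2)\,e_2\:, \]
of a set~$F\subset[-B,B]^4$ of~$3\nu$ points, and of~$2\nu$ progressions~$\{i\,d:n\leq i<3n\}\subset[-B,B]^4$, such that the following holds.
\begin{description}
\item[(i)] Uniformly in~$p\in\Z^4$, there are only~$o(\nu)$ non-trivial triples in~$A$ with~$a+b-c=p$, as~$B\to\infty$. For~$p=0$ we do not count the triples lying in one progression.
\item[(ii)] $F+F-F$ contains all integer points of~$[-\frac52B,\frac52B]^4$.
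\item[(iii)] Up to the order of the terms and the overall sign, the only combinations~$a+b-c-c'$ of points of~$A$ which lie in~$5B\,\Z^4\setminus\{0\}$ are $y+y-y'-0$ and~$z+z-z'-0$.
\end{description}
\end{Lemma}
\Proof We choose the points of~$F$ uniformly among the integer points of~$[-B,B]^4$, and the differences~$d$ among those of~$[-B/3n,B/3n]^4$, all independently. We denote these~$5\nu$ random vectors by~$x_j$. Constants may depend on~$n$.

Apart from the triples formed of the five fixed points, every triple counted in~(i) gives a solution of an equation
\beq \label{lineq}
\alpha_1x_{j_1}+\cdots+\alpha_lx_{j_l}=p'\:,\qquad 1\leq l\leq3\:,
\eeq
with distinct indices, bounded nonzero integers~$\alpha_i$ and~$|p'|\leq CB$. We use the disjointness argument of Erd\H{o}s and Tetali~\cite{ET}. The probability that~\eqref{lineq} has~$t$ solutions with pairwise disjoint index sets is at most~$(C\nu^lB^{-4})^t/t!$. We take~$t=2$, $6$ and~$\lceil B^{6/5}\rceil$ for~$l=1$, $2$ and~$3$, respectively. Then this probability is~$o(B^{-4})$. So, with probability tending to one, none of the equations has that many disjoint solutions.

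Every solution shares an index with a maximal disjoint family, and fixing one index reduces~$l$ by one. Hence the number of solutions of~\eqref{lineq} is~$O(1)$ for~$l\leq2$ and~$O(B^{6/5})=o(\nu)$ for~$l=3$. This proves~(i).

A single equation~\eqref{lineq} with~$l\leq2$ has a solution only with probability~$O(\nu^2B^{-4})=o(1)$. In particular, we may assume that all listed points are distinct. Consider a combination as in~(iii). At least two of its terms are among~$y,y',z,z'$, because otherwise its maximum norm is less than~$5B$. By the estimate just given, we may assume that the other terms are fixed points or cancel each other. In the latter case we replace both by zero. Among the five fixed points, (iii) follows by inspection of the first two coordinates.

For~(ii) we split~$F$ into three sets~$F_1,F_2,F_3$ of~$\nu$ points. Given~$p$, we consider the cube of side~$B/6$ centered at~$p/3$. Up to an exponentially small probability, it contains at least~$c\nu$ points of each of~$F_1$ and~$F_2$. If the above bound for~$l=2$ holds for~$F_1\cup F_2$, these points give at least~$c\nu^2$ distinct vectors~$a+b-p$. They all lie in~$[-B,B]^4$. The probability that~$F_3$ misses all of them is at most~$\exp(-c\nu^3B^{-4})$. The sum of these probabilities over~$p$ tends to zero.
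\QED

\noindent
{\em Proof of Proposition~\ref{prpenv}.} All spheres will have radii in~$[\frac1{100},1]$. In this range, the functions~\eqref{js} satisfy
\[ |j_s|\leq C\,(1+|\xi|)^{-3/2}\:,\qquad|\partial_sj_s|\leq C\,(1+|\xi|)^{-1/2}\:,\qquad j_s\geq\tfrac12\ \text{ for } |\xi|\leq1\:. \]
For three such radii and any~$s\geq0$, the integral
\[ I(s_1,s_2,s_3,s)=\int j_{s_1}\,j_{s_2}\,j_{s_3}\,j_s\;d^4\xi \]
is~$(2\pi)^4$ times the density of~$\sigma_{s_1}*\sigma_{s_2}*\sigma_{s_3}$ at radius~$s$. It is bounded and continuous, and it is uniformly Lipschitz in~$s\in[\frac1{100},1]$. The density of~$\sigma_{s_1}*\sigma_{s_2}$ is positive for radii strictly between~$|s_1-s_2|$ and~$s_1+s_2$ and vanishes outside. Therefore~$I\geq0$, and
\beq \label{polygon}
I>0\quad\Longleftrightarrow\quad\text{each of the four radii is less than the sum of the others}\:.
\eeq
We introduce the function
\[ \psi(s)=I\big(\tfrac1{50},\tfrac1{50},\tfrac1{50},s\big)+I\big(\tfrac1{50},\tfrac1{50},\tfrac1{10},s\big)\:. \]
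By~\eqref{polygon}, it has an isolated zero at~$s_0=\frac3{50}$. For a small~$\varepsilon'>0$ and a large~$n$, we let~$s_-<s_0<s_+$ be the points nearest to~$s_0$ at which~$n\psi=\varepsilon'$. They tend to~$s_0$ as~$n\to\infty$.

We take the set~$A$ of Lemma~\ref{lemmacomb} and assign radii to its points as follows.
\begin{itemize}
\item The points of~$F$ and the point~$y'$ have radius one.
\item The point~$y$ has radius~$(1-s_+)/2$, and~$z,z'$ have radius~$s_-/3$.
\item In~$\nu$ of the progressions, all points have radius~$\frac1{50}$. In the others, the point~$i\,d$ has radius~$\frac1{50}$ if~$i<2n$ and radius~$\frac1{10}$ if~$i\geq2n$.
\item At the origin, all radii in~$[s_-,s_+]$ are allowed.
\end{itemize}
For~$a\in A$ we let~$\mu_a$ be a positive radial measure supported on the allowed radii. We denote its mass by~$w_a$ and its Fourier transform by~$u_a$. We minimize
\[ \mathcal E=\frac14\sum_{a+b=c+c'}\int u_au_bu_cu_{c'}\,d^4\xi-\sum_aw_a\:. \]
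This functional is weakly continuous and coercive, so a minimizer exists. For~$p\in\Z^4$ we set
\[ q_p(s)=\sum_{a+b-c=p}\int u_au_bu_c\,j_s\;d^4\xi\:. \]
All summands are non-negative, and~$q_p(s)=0$ for~$s\geq3$. First variations show that for every~$a\in A$,
\beq \label{scalarEL}
q_a\geq1\ \text{ at the allowed radii}\:,\qquad q_a=1\ \text{ on } \supp\mu_a\:.
\eeq

Let us estimate the masses. In what follows, $c$ and~$C$ are absolute constants, and~$B$ is large depending on~$n$. Set~$\Sigma=\sum_aw_a^2$. We integrate~\eqref{scalarEL} against~$\mu_a$ and keep only the trivial triples. This gives~$w_a\geq c\,w_a^2\,\Sigma$, and thus~$w_a\leq C/\Sigma$.

Next we compare with the configuration having~$w_0=0$ and all other masses equal to a small multiple of~$|A|^{-1/3}$. By Lemma~\ref{lemmacomb}~(i), at most~$3|A|^2$ quadruples contribute, so that~$\min\mathcal E\leq-c\,|A|^{2/3}$. Hence~$\sum_aw_a\geq c\,|A|^{2/3}$, and the Schwarz inequality gives~$\Sigma\geq c\,|A|^{1/3}$. It follows that~$w_a\leq C\,|A|^{-1/3}$ and~$\Sigma\leq C\,|A|^{1/3}$. For~$a\neq0$, \eqref{scalarEL} and Lemma~\ref{lemmacomb}~(i) now give~$1\leq C\,w_a\Sigma+o(1)$. We conclude that
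\beq \label{weights}
w_a\leq C\,|A|^{-1/3}\ \text{ for all } a\:,\qquad w_a\geq c\,|A|^{-1/3}\ \text{ for } a\neq0\:.
\eeq

We turn to~$q_0$. Each progression contains~$n(n+1)/2$ triples with~$a+b=c$. In these triples, $a$ and~$b$ lie in its first half and~$c$ in its second half. Let~$V$ be the contribution of all these triples to~$q_0$. Since~$|A|$ is comparable to~$n\nu$, we get from~\eqref{weights} that~$c\,n\psi\leq V\leq C\,n\psi$.

The remainder~$U=q_0-V$ involves at most~$3|A|$ triples, so it has Lipschitz constant at most~$C$ on~$[s_-,s_+]$. By~\eqref{scalarEL}, $U(s_0)\geq1$. If~$w_0$ were zero, no trivial triple would contribute, and~$U$ would be~$o(1)$. Hence~$\mu_0\neq0$, and~$U\leq q_0=1$ on its support. Consequently, $|U-1|\leq C\,(s_+-s_-)$ on~$[s_-,s_+]$. We choose first~$\varepsilon'$ small and then~$n$ large. Then~$q_0<1+\varepsilon$ on~$[s_-,s_+]$ and~$q_0(s_\pm)>1$. Together with~\eqref{scalarEL}, this shows that
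\beq \label{well}
1\leq q_0\leq1+\varepsilon\qquad\text{in an open neighborhood of } [s_-,s_+]\:.
\eeq

It remains to place the spheres in momentum space. The lattice~$D_4$ has minimal distance~$\sqrt2$ and covering radius one~\cite{CS}. Thus~$\Delta=2.84\,D_4$ has minimal distance greater than four and covering radius~$2.84$. We identify~$\Z^4$ with~$\Delta$ by choosing a basis. Dilating an envelope and adjusting its mass gives an envelope for the dilated lattice, so we may assume that~$\Gamma=5B\Delta$. For positive integers~$J\equiv1$ modulo~$5B$, we let~$\mu'_J$ be the sum over~$a\neq0$ of the translates of~$\mu_a$ by~$Ja$. Then
\[ q(k)=\sum_{p\in\Delta}q_p\big(|k-Jp|\big)\:. \]
We let~$q_0$ be the summand with~$p=0$ and~$q'_J$ the sum of the others. Since~$Jp\equiv p$ modulo~$\Gamma$, the properties~(a) and~(b) are clear.

To verify~\eqref{envelope}, let~$k$ lie in the support of the translate of~$\mu_a$, and let~$t\in\Gamma$. The term~$q_p(|k+t-Jp|)$ can be nonzero only if~$|Ja+t-Jp|<4$, that is, if~$t=J(p-a)$. For~$t=0$ this means~$p=a$, and~$q(k)=1$ by~\eqref{scalarEL}. For~$t\neq0$ it implies~$p-a\in\Gamma\setminus\{0\}$. Then only the two quadruples of Lemma~\ref{lemmacomb}~(iii) can contribute. Their radii are
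\[ \Big(\frac{1-s_+}2,\ \frac{1-s_+}2,\ 1,\ s\Big)\qquad\text{and}\qquad\Big(\frac{s_-}3,\ \frac{s_-}3,\ \frac{s_-}3,\ s\Big) \]
with~$s\in[s_-,s_+]$. Both give zero by~\eqref{polygon}.

We finally prove~(c). Suppose first that~$k$ has distance less than three from a point of~$\Delta\setminus\Gamma$. By Lemma~\ref{lemmacomb}~(ii), this point is congruent modulo~$\Gamma$ to a nonzero element of~$F+F-F$. Hence~$\overline q(k)>0$ by~\eqref{polygon} and~\eqref{weights}.

Otherwise, there is~$t\in\Gamma$ with~$s:=|k-t|\leq2.84$. The two largest absolute values among the coordinates of~$k-t$ add up to at least~$s$. Therefore, one of the nearest neighbors of~$t$ in~$\Delta$ has squared distance at most~$(s-2.84)^2+2.84^2$ from~$k$. For~$s\geq1.9$ this is less than nine. So we must have~$s<1.9$. If~$s_+<s<1.9$, the triple~$(y,y,y')$ makes~$\overline q(k)$ positive. If~$s<s_-$, the triple~$(z,z,z')$ does so.

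Thus the continuous periodic function~$\overline q$ is positive outside the shells~$s_-\leq|k-t|\leq s_+$. Now~(c) follows from~\eqref{well} by compactness.
\QED

\noindent
{\em Proof of Theorem~\ref{thm2}.} Let~$\Lambda>0$. It suffices to construct a solution which is arbitrarily close to~$P$ in the norm~\eqref{norm} and which satisfies~\eqref{stable} on its support and on the ball~$\{|k|\leq\Lambda\}$. We can then define~$\hat K_j$ as the union of these two sets, where in each step~$\Lambda\geq j$ is chosen so large that the ball contains~$\hat K_{j-1}$.

We approximate~$P$ by a sum~\eqref{lowsum} with~$V_t=w_t(v_t,1)$, taking for~$\Gamma$ a sufficiently small multiple of~$D_4$. We choose~$\lambda>0$ so small that the vectors~$\1+\lambda RV_t$ and~$\1+\lambda(e,0)$ lie in~$\W$. We then apply Proposition~\ref{prpenv} with an~$\varepsilon$ which is less than~$\lambda$ and less than all~$\lambda w_t$.

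We call~$t\in\Gamma$ {\em near} if~$t\in X_0$ or if~$q_0(k-t)\neq0$ for some~$|k|\leq\Lambda$. We call it {\em far} if~$q'_J(k-t)\neq0$ for some~$|k|\leq\Lambda$. For large~$J$ these two finite sets are disjoint. We let~$X$ be their union. With~$W^\circ\in\W$ an interior point of~$\Neg$ and a large parameter~$\beta$, we set
\[ U_t=\begin{cases}\1+\lambda\,RV_t&\text{if } t\in X_0\\ \1+\lambda\,(e,0)&\text{if $t\notin X_0$ is near}\\ \beta\,W^\circ&\text{if $t$ is far}\:.\end{cases} \]
We apply Proposition~\ref{prpper} with a small~$\delta$ and a generic sequence with values in~$\Gamma$, and we multiply the periodic solution by the envelope. By Lemma~\ref{lemmalift}, the result satisfies the EL equations and is state stable on its support. Writing~$U'_t=\hat Q_0(t)/r$, we have for~$|k|\leq\Lambda$
\beq \label{final}
\frac1r\,\hat Q(k)-\1=\bigg(\sum_{t\text{ near}}q_0(k-t)\,U'_t-\1\bigg)+\sum_{t\text{ far}}q'_J(k-t)\,U'_t\:.
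\eeq
By~(a), at most one summand in the first sum is nonzero. The last sum equals~$\overline q(k)\,(\beta W^\circ+O(\delta))$ and lies in~$\Neg$. The bracket is bounded independently of~$\beta$. Hence, for large~$\beta$, the vector~\eqref{final} lies in~$\Neg$ whenever~$\overline q(k)\geq c_0$.

For all other~$k$, property~(c) shows that the bracket equals~$(1+x)\,U'_t-\1$ with a near~$t$ and~$0\leq x\leq\varepsilon$. If~$t\notin X_0$, this vector is close to~$((1+x)\lambda e,\,x)$, which is an interior point of~$\Neg$. If~$t\in X_0$, we know from~\eqref{perEL} that~$U'_t=\1+\lambda'(v',-1)$ exactly, with a past-directed unit vector~$v'$ and~$\lambda'\geq\lambda w_t/2$. Then the bracket equals
\[ \big((1+x)\,\lambda'v',\ x-(1+x)\,\lambda'\big)\:. \]
It lies in~$\Neg$ because~$0\leq x\leq2\lambda'$. This proves~\eqref{stable} on the ball.

We finally divide the solution by the mass of~$\mu_0$. In momentum space it is the sum of three parts. The first is the convolution of the states in~$X_0$ with the normalized measure~$\mu_0$. It is close to~\eqref{lowsum}, because~$\Gamma$ is fine and~$\delta$ is small. The second is the convolution of these states with the correspondingly rescaled measure~$\mu'_J$. By~(b), it is small in the norm~\eqref{norm} if~$J$ was chosen large. The third part involves the states in~$K\setminus X_0$. For fixed~$J$ and~$N$ it has bounded mass, and its support leaves every compact set as~$l\to\infty$. Thus it is small as well.
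\QED

\section{General Remarks}
\begin{Remark} (the masses and the number of generations) \em
In~\cite[Section~13]{F}, a count of parameters within a class of spherically symmetric regularizations points to three generations. The limiting equations studied in~\cite{FH} give relations among the masses and weights. Our theorems show that no conclusion of this kind follows from the exact EL equations alone. By Theorem~\ref{thm2}, even state stability at all momenta below the cutoff does not single out the Dirac equation, because every sea configuration occurs as a limit. A selection of the physical vacuum must therefore use further input. This could be a restriction on the regularization, on the shape of the sets~$\hat K$, or on higher variations of the action.
\end{Remark}

\begin{Remark} (what is not proved) \label{remscope} \em
Our solutions satisfy first-order conditions. We do not claim that they are local minimizers. Indeed, the background of Proposition~\ref{prpback} is a saddle point of the Gaussian action, since~$\Pi$ has a maximum at~$s_*$. Our regularizations are not spherically symmetric, and we do not claim that they have a distributional $\mathcal MP$-product in the sense of~\cite{F}. Their states satisfy the Dirac equation only in the limit, and they modify the kernel also at very large distances. Finally, the two theorems use different families of solutions. We do not know whether pointwise convergence and state stability on exhausting sets can be achieved at the same time.
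\end{Remark}

\appendix
\section{General Variations of the Lagrangian} \label{appA}
{\em Proof of Lemma~\ref{lemmadiff}.} Let~$A$ and~$A+B$ be the closed chains of~$Z$ and~$Z+X$. We set
\[ s=\la Z,\overline Z\ra\:,\qquad\delta=(|A|+|B|)\,|B|\:,\qquad d=\sqrt{|D|+\delta}\:. \]
Since~$\delta\leq C\,(|Z|+|X|)^3|X|$, it suffices for~\eqref{Lip} to show that~$\Lag$ changes by~$O(\delta)$.

The anti-commutation relations give~$(A-s)^2=D\,\1$. Hence every eigenvalue~$\lambda$ of~$A+\tau B$ with~$0\leq\tau\leq1$ satisfies~$|(\lambda-s)^2-D|\leq C\delta$. Following the eigenvalues continuously in~$\tau$, we see that they stay in the disc~$|\lambda-s|\leq Cd$ and move by at most~$C\delta/d$.

The square root of the first term of~$\Lag$ is a Lipschitz function of the eigenvalues and has size~$O(d)$. So this term changes by~$O(\delta)$. The same argument applies to~$(\sum_i|\lambda_i|)^2$ if~$|s|\leq2Cd$. If~$|s|>2Cd$, the function~$|\lambda|-{\rm sign}(s)\re\lambda$ has gradient~$O(d/|s|)$ on the disc. Thus~$\sum_i|\lambda_i|$ changes by at most~$|\Tr B|+O(\delta/|s|)$, and its square changes by~$O(\delta)$. This proves~\eqref{Lip}.

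If~$D\neq0$ and~$[Z,Z]\neq0$, the matrix~$A$ is diagonalizable with two distinct nonzero eigenvalues. Let~$E_\pm$ be its spectral projectors. Under the perturbation the eigenvalues move by~$O(|B|)$, and the sum of each pair changes by~$\Tr(E_\pm B)+O(|B|^2)$. Since~$\Lag$ is a symmetric function of the eigenvalues, which is smooth at this point, we get
\[ \Lag(Z+X)-\Lag(Z)=\re\Tr\big((c_+E_++c_-E_-)\,B\big)+O(|B|^2) \]
with suitable coefficients~$c_\pm$. The~$E_\pm$ are linear combinations of~$A$ and~$\1$, and the traces of~$AB$ and~$B$ are real. The gradient is therefore a real linear combination of~$Z$ and of the matrix product~$AZ=2sZ-[Z,Z]\,R\overline Z$. In particular, it has vector-scalar structure. We may thus compute it by differentiating~\eqref{Lform}, which gives~\eqref{Qdef}.
\QED

\noindent
{\em Proof of Lemma~\ref{lemmafirst}.} The function~$X=P'-P$ is bounded. We have
\[ \Lag(P+\tau X)-\Lag(P)\geq-C\,\tau\,|P|^3\,|X|\:. \]
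This follows from~\eqref{Lip} where~$\tau|X|\leq|P|$, and from~$\Lag\geq0$ elsewhere. The lower bound is integrable. The analytic functions~$D(P(\xi))$ and~$[P(\xi),P(\xi)]$ are nonzero at~$\xi=0$, and hence almost everywhere. By Fatou's lemma and Lemma~\ref{lemmadiff}, the lower limit is at least
\[ 4\int\Tr\Big(\hat Q(k)\,d(\hat P'-\hat P)(k)\Big)=4\int\Tr\Big(\big(\hat Q(k)-r\1\big)\,d\hat P'(k)\Big)\:. \]
Here we used~\eqref{EL} and the equality of the local traces. The right side is non-negative, because the product of two negative semi-definite matrices has a non-negative trace.
\QED

\end{document}
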